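\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rl}{\sim_{\mathrm{Lip}}}

\begin{document}

\title[A chain rule for bi-Lipschitz right-left equivalence]{Bi-Lipschitz right-left moduli of finite plane-to-plane germs come from a chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S15, 58K40; Secondary 14B05}
\keywords{bi-Lipschitz equivalence, finite map germs, moduli, pointwise Lipschitz constant}

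\begin{abstract}
We give a short proof of Fernandes' theorem on the invariant that produces bi-Lipschitz right-left moduli of finite holomorphic germs $(\C^2,0)\to(\C^2,0)$. Along a critical branch, an equivalence multiplies the leading coefficient of the norm of the germ by an explicit factor, obtained by taking the upper limit in a single identity. This factor is determined by the order of the germ along the branch and by two tangent lines, so it cancels in Fernandes' quotient. The proof uses only the Puiseux description of plane curve germs. It also detects moduli in a family where the original invariant is constant.
\end{abstract}

\maketitle

\section{Introduction}

Continuous moduli in the bi-Lipschitz classification of holomorphic germs were first found by Henry and Parusiński \cite{HP}, for functions of two variables and changes of coordinates in the source. Fernandes \cite{Fe} has recently shown that there are also moduli for finite maps of the plane to itself, with changes of coordinates in both source and target. The purpose of this note is to simplify the proof of his main theorem.

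\begin{definition}
For germs $P,Q\colon(\C^2,0)\to(\C^2,0)$, a \emph{bi-Lipschitz right-left equivalence} from $P$ to $Q$ is a pair $(\Phi,\Psi)$ of bi-Lipschitz homeomorphism germs of $(\C^2,0)$ satisfying $\Psi\circ P=Q\circ\Phi$. When one exists we write $P\rl Q$.
\end{definition}

\subsection{The invariant}
By a \emph{branch} we mean an irreducible complex curve germ at $0\in\C^2$. Branches sharing their tangent line at $0$ are called \emph{tangent}. Let $P\colon(\C^2,0)\to(\C^2,0)$ be holomorphic and \emph{finite}, which means that $P^{-1}(0)=\{0\}$. Such a germ sends branches to branches, and its critical set $\Sigma(P)=\{\det dP=0\}$ is a finite, possibly empty, union of branches.

\begin{definition}[\cite{Fe}]\label{def:Lambda}
Two branches $\gamma_1,\gamma_2$ of $\Sigma(P)$ form an \emph{admissible pair} when they are tangent and have tangent images under $P$. In that case $\Lambda_P(\gamma_1,\gamma_2)\in[0,\infty]$ denotes the limit of $|P(p_1)|/|P(p_2)|$ as the points $p_i\in\gamma_i\setminus\{0\}$ tend to $0$ subject to $|p_1-p_2|=o(|p_1|)$.
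\end{definition}

\begin{mainthm}[Fernandes \cite{Fe}]
Suppose that $(\Phi,\Psi)$ is a bi-Lipschitz right-left equivalence from $P$ to $Q$, where $P,Q\colon(\C^2,0)\to(\C^2,0)$ are finite and holomorphic. Then the image under $\Phi$ of any branch of $\Sigma(P)$ is a branch of $\Sigma(Q)$. If $(\gamma_1,\gamma_2)$ is admissible for $P$, then $(\Phi(\gamma_1),\Phi(\gamma_2))$ is admissible for $Q$, and
\[
\Lambda_Q\big(\Phi(\gamma_1),\Phi(\gamma_2)\big)=\Lambda_P(\gamma_1,\gamma_2).
\]
\end{mainthm}

The only earlier proof we know is the one in \cite{Fe}. Its core is an iteration. A point of the tangent line in the target is lifted to $\gamma_2$, moved to $\gamma_1$, mapped by $P$ and projected back to the line. A scaling lemma repeats this operation many times, controls the accumulated errors, and reaches a contradiction if $\Lambda_P\ne\Lambda_Q$. Here the whole construction is replaced by a formula for one branch at a time.

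\subsection{The chain rule}
For a finite holomorphic germ $P$ and a branch $\gamma$ there are unique positive numbers $e=e_P(\gamma)$ and $C_P(\gamma)$, the \emph{order} and the \emph{leading coefficient}, such that
\begin{equation}\label{eq:order}
\frac{|P(p)|}{|p|^{e}}\longrightarrow C_P(\gamma)\qquad(p\in\gamma\setminus\{0\},\ p\to0);
\end{equation}
see Section~\ref{sec:prelim}. A bi-Lipschitz germ need not have a leading coefficient in this sense, but it has the following substitute.

\begin{definition}
The \emph{dilation} of a bi-Lipschitz homeomorphism germ $\Theta$ of $(\C^2,0)$ along a branch $\gamma$ is
\[
\|\Theta\|_\gamma=\limsup_{p\in\gamma,\ p\to0}\frac{|\Theta(p)|}{|p|}\ \in(0,\infty).
\]
\end{definition}

\begin{thmA}[chain rule]
Let $P,Q,\Phi,\Psi$ be as in the Main Theorem, and let $\gamma$ be a branch such that $\gamma'=\Phi(\gamma)$ is also a branch. Put $e=e_P(\gamma)$. Then $e_Q(\gamma')=e$ and
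\[
C_Q(\gamma')\,\|\Phi\|_\gamma^{\,e}=\|\Psi\|_{P(\gamma)}\,C_P(\gamma).
\]
\end{thmA}

A dilation depends only on the tangent line of the branch (Lemma~\ref{lem:tangent}). This accounts for the two conditions in Definition~\ref{def:Lambda}. When we divide the formulas for two branches of equal order, tangency in the source cancels $\Phi$ and tangency in the target cancels $\Psi$.

The model for Theorem~A is the rule of Henry and Parusiński \cite{HP} for right equivalence of functions: along tangent polar arcs, leading coefficients are multiplied by powers of one constant (see also \cite[Section~3]{MPT}). That constant is a true limit, which need not exist in our situation (Remark~\ref{rem:limit}). The dilation is the usual pointwise Lipschitz constant of analysis on metric spaces (see for instance \cite{Ch}), taken for $\Theta|_\gamma$ at $0$.

From \cite{Fe} we keep the expression of $\Lambda$ through orders and leading coefficients, the comparison of orders, and the way branches and admissible pairs are matched. The estimate in Lemma~\ref{lem:tangent} is standard, and a form of it is used there too. The invariance of the critical set and of tangency are known facts, which \cite{Fe} takes from degree theory and from the Lipschitz geometry of curves and tangent cones (e.g.\ \cite{NP,S}). We check both directly in a few lines.

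\subsection{A family with constant $\Lambda$}
For branches of different orders, $\Lambda$ equals $0$ or $\infty$, whereas the chain rule still constrains the leading coefficients. For $\lambda\in\C\setminus\{0\}$ consider the finite polynomial germ
\[
R_\lambda(X,Y)=\Big(Y,\ \int_0^X(Y-s^2)(Y-\lambda s^3)(Y-s^4)\,ds\Big).
\]

\begin{corB}
The values of $\Lambda$ on the pairs of branches of $\Sigma(R_\lambda)$ are independent of $\lambda$. Nevertheless, $R_\lambda\rl R_{\lambda'}$ implies $|\lambda|=|\lambda'|$.
\end{corB}

\subsection{Organization}
We recall Puiseux parametrizations in Section~\ref{sec:prelim}, and prove Theorem~A and the Main Theorem in Section~\ref{sec:main}. Section~\ref{sec:ex}, which is not needed for those proofs, recovers the existence of moduli and proves Corollary~B.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branches and tangency}
We use the following textbook facts \cite[Chapter~2]{Wall}. In a small ball, the branches of a curve germ are closed sets, finite in number, which meet only at $0$. Branches are exactly the images of non-constant holomorphic germs
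\[
\alpha\colon(\C,0)\to(\C^2,0),\qquad \alpha(t)=a\,t^n+O(t^{n+1}),\quad a\ne0 .
\]
Such an $\alpha$, injective or not, is called a \emph{parametrization} of its image $\gamma$. It maps each small disc centred at $0$ onto a neighbourhood of $0$ in $\gamma$, so limits and upper limits along $\gamma$ can be computed in any parametrization. The tangent line of $\gamma$ is $\C a$. It is the limit of the lines $\C p$ as $p\to0$ in $\gamma\setminus\{0\}$.

Tangent branches $\gamma_1,\gamma_2$ have parametrizations with the same leading term. Indeed, start from parametrizations $\beta_i(t)=a_it^{n_i}+\cdots$ and choose $\omega\in\C\setminus\{0\}$ with $a_1=\omega^{n_2}a_2$. Then $\alpha_1(t)=\beta_1(t^{n_2})$ and $\alpha_2(t)=\beta_2(\omega t^{n_1})$ both begin with $a_1t^{n_1n_2}$, and so
\begin{equation}\label{eq:close}
|\alpha_1(t)-\alpha_2(t)|=o(|\alpha_1(t)|)\qquad(t\to0).
\end{equation}

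\subsection{Orders and leading coefficients}
Let $P$ be a finite holomorphic germ and let $\alpha(t)=at^n+\cdots$ parametrize $\gamma$. Then $P(\alpha(t))=bt^k+\cdots$, with $b\ne0$, parametrizes $P(\gamma)$, and \eqref{eq:order} holds with $e=k/n$ and $C_P(\gamma)=|b|/|a|^{e}$.

For an admissible pair, points $p_1,p_2$ as in Definition~\ref{def:Lambda} exist by \eqref{eq:close}, and any such points satisfy $|p_2|/|p_1|\to1$. By \eqref{eq:order}, the limit defining $\Lambda_P$ therefore exists and is
\begin{equation}\label{eq:Lambda}
\Lambda_P(\gamma_1,\gamma_2)=\frac{C_P(\gamma_1)}{C_P(\gamma_2)}\ \lim_{r\to0^+}r^{\,e_P(\gamma_1)-e_P(\gamma_2)} .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

Throughout, $c$ is a common Lipschitz constant for the homeomorphisms under consideration and their inverses.

\begin{lemma}\label{lem:tangent}
Let $\gamma_1,\gamma_2$ be tangent branches and $\Theta$ a bi-Lipschitz homeomorphism germ of $(\C^2,0)$. Then $\|\Theta\|_{\gamma_1}=\|\Theta\|_{\gamma_2}$. If $\Theta(\gamma_1)$ and $\Theta(\gamma_2)$ are branches, they are tangent.
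\end{lemma}

\begin{proof}
Put $p_i=\alpha_i(t)$, with parametrizations satisfying \eqref{eq:close}. As $t\to0$,
\[
\frac{|\Theta(p_1)-\Theta(p_2)|}{|\Theta(p_1)|}\le c^2\,\frac{|p_1-p_2|}{|p_1|}\longrightarrow0 .
\]
Hence $|p_2|/|p_1|$ and $|\Theta(p_2)|/|\Theta(p_1)|$ tend to $1$, so the two quotients $|\Theta(p_i)|/|p_i|$ have the same upper limit. Also, the angle between $\Theta(p_1)$ and $\Theta(p_2)$ tends to $0$. If the $\Theta(\gamma_i)$ are branches, their tangent lines are the limits of the lines $\C\,\Theta(p_i)$, and therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\alpha$ parametrize $\gamma$ and put $p=\alpha(t)$ for small $t\ne0$. Since $Q\circ\Phi=\Psi\circ P$,
\begin{equation}\label{eq:chain}
\frac{|Q(\Phi(p))|}{|\Phi(p)|^{e}}\cdot\left(\frac{|\Phi(p)|}{|p|}\right)^{e}
=\frac{|\Psi(P(p))|}{|P(p)|}\cdot\frac{|P(p)|}{|p|^{e}} .
\end{equation}
The last three of these four factors stay between two positive constants, hence so does the first. By \eqref{eq:order} for $Q$ and $\gamma'$, this forces $e_Q(\gamma')=e$. As $t\to0$, the first and fourth factors thus converge to the positive numbers $C_Q(\gamma')$ and $C_P(\gamma)$. The second has upper limit $\|\Phi\|_\gamma^{\,e}$. The third has upper limit $\|\Psi\|_{P(\gamma)}$, because $P\circ\alpha$ parametrizes $P(\gamma)$. Taking the upper limit of both sides of \eqref{eq:chain} gives the formula.
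\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: critical branches.} A point $p$ lies in $\Sigma(P)$ exactly when the number
\[
\min_{|v|=1}|dP_p(v)|=\liminf_{x\to p}\frac{|P(x)-P(p)|}{|x-p|}
\]
is zero. Replacing $P,x,p$ by $Q,\Phi(x),\Phi(p)$ multiplies the difference quotient by a factor in $[c^{-2},c^2]$. Thus $\Phi(\Sigma(P))=\Sigma(Q)$.

Let $\alpha$ parametrize a branch $\gamma$ of $\Sigma(P)$. The image of a small punctured disc under $\Phi\circ\alpha$ is a connected subset of $\Sigma(Q)\setminus\{0\}$, so $\Phi(\gamma)$ lies in one branch $\gamma'$ of $\Sigma(Q)$. In the same way $\Phi^{-1}(\gamma')$ lies in one branch of $\Sigma(P)$. That branch contains $\gamma$, so it is $\gamma$. Therefore $\Phi(\gamma)=\gamma'$.

\emph{Step 2: cancellation.} Let $(\gamma_1,\gamma_2)$ be admissible and put $\gamma_i'=\Phi(\gamma_i)$, so that $Q(\gamma'_i)=\Psi(P(\gamma_i))$. Apply Lemma~\ref{lem:tangent} to $\Phi$ on $\gamma_1,\gamma_2$ and to $\Psi$ on $P(\gamma_1),P(\gamma_2)$. It shows that $(\gamma_1',\gamma_2')$ is admissible, and that $A=\|\Phi\|_{\gamma_i}$ and $B=\|\Psi\|_{P(\gamma_i)}$ do not depend on $i$. With $e_i=e_P(\gamma_i)$, Theorem~A now reads
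\begin{equation}\label{eq:law}
e_Q(\gamma_i')=e_i,\qquad C_Q(\gamma_i')=B\,A^{-e_i}\,C_P(\gamma_i).
\end{equation}
Substitute this into formula \eqref{eq:Lambda} for $Q$. If $e_1=e_2$, the factor $BA^{-e_i}$ cancels. If $e_1\ne e_2$, the two invariants are both $0$ or both $\infty$. In every case $\Lambda_Q(\gamma_1',\gamma_2')=\Lambda_P(\gamma_1,\gamma_2)$.
\end{proof}

\begin{remark}\label{rem:limit}
The two middle factors of \eqref{eq:chain} can fail to converge. For example, the radial map $\varphi(z)=z\,(2+\sin\log|z|)$, $\varphi(0)=0$, is a bi-Lipschitz homeomorphism of $\C$, and $\Phi=\Psi=\varphi\times\mathrm{id}$ gives an equivalence from the fold $(X,Y^2)$ to itself. Along the critical branch $\{Y=0\}$, both factors oscillate between $1$ and $3$.
\end{remark}

\section{The examples}\label{sec:ex}

Fix $\kappa_1,\dots,\kappa_\ell\in\C\setminus\{0\}$ and integers $q_1,\dots,q_\ell$ with $2\le q_j\le2\ell$, and let
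\[
P=(Y,H),\qquad H(X,Y)=\int_0^X\prod_{j=1}^{\ell}(Y-\kappa_js^{q_j})\,ds .
\]
This germ is finite, since $H(X,0)$ is a non-zero monomial. Its Jacobian is $-\partial_XH$, so its critical branches are the curves $\Gamma_j=\{Y=\kappa_jX^{q_j}\}$, all tangent to $\{Y=0\}$. For $(X,Y)\in\Gamma_j$ and $|s|\le|X|$, each factor of the integrand is $O(|X|^2)$. Hence $P=\big(\kappa_jX^{q_j},\,O(|X|^{2\ell+1})\big)$ on $\Gamma_j$, and $P(\Gamma_j)$ is tangent to the first axis. All pairs $(\Gamma_i,\Gamma_j)$ are therefore admissible, and
\begin{equation}\label{eq:data}
e_P(\Gamma_j)=q_j,\qquad C_P(\Gamma_j)=|\kappa_j| .
\end{equation}

The choice $\ell=2$, $q_1=q_2=2$, $(\kappa_1,\kappa_2)=(\lambda,1)$ with $\lambda\ne0,1$ gives the degree five family of \cite{Fe}, up to a constant factor in $H$. Here $\Lambda_P(\Gamma_1,\Gamma_2)=|\lambda|$, so the set $\{|\lambda|,|\lambda|^{-1}\}$ is an invariant by the Main Theorem. This recovers Fernandes' continuous moduli.

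\begin{proof}[Proof of Corollary B]
The germ $R_\lambda$ corresponds to $\ell=3$, $(q_1,q_2,q_3)=(2,3,4)$ and $(\kappa_1,\kappa_2,\kappa_3)=(1,\lambda,1)$. By \eqref{eq:Lambda} and \eqref{eq:data}, $\Lambda(\Gamma_i,\Gamma_j)$ is $\infty$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$, whatever $\lambda$ is.

An equivalence from $R_\lambda$ to $R_{\lambda'}$ preserves orders, so it matches the critical branches with the same index. Since the three branches are pairwise admissible, \eqref{eq:law} holds for all of them with the same $A,B>0$:
\[
1=BA^{-2},\qquad |\lambda'|=BA^{-3}\,|\lambda|,\qquad 1=BA^{-4}.
\]
The first and last equations give $A=B=1$, and the middle one becomes $|\lambda'|=|\lambda|$.
\end{proof}

\subsection*{Declaration of AI use}
This note was written by Claude (Anthropic), an AI system.

\end{document}
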